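\documentclass[]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ls}{\mathrm{Ls}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\weakp}{\tau_w^{p-1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

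\begin{document}

\title{Sharp Strong Laws for Fr\'echet Mean Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F15, 62R20, 54C60}
\keywords{Fr\'echet mean, Kuratowski convergence, Hausdorff metric, random sets, medoids, law of the iterated logarithm, well-posedness}

\begin{abstract}
The usual strong law for Fr\'echet $p$-mean sets is one-sided: empirical means approach population means, but need not find all of them.
We prove two-sided laws under optimal hypotheses.
In every separable metric space, an explicit data-driven relaxation of the empirical mean set converges almost surely to the population mean set in the Kuratowski sense.
This holds under any prescribed moment condition stronger than $p-1$ moments, and under no condition when $p=1$; for $p>1$, no estimator can do the same with only $p-1$ moments.
The convergence holds in the Hausdorff metric exactly when the population problem is well-posed, which we show is the generic case in every complete separable metric space.
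Without relaxation, we give a necessary and sufficient condition for the two-sided law in Heine-Borel spaces, and we answer a question of Evans and Jaffe.
The main tool for this is a sharp iterated logarithm lower bound which needs no compactness, entropy, or variance assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,d)$ be a separable metric space, let $1\le p<\infty$, fix a base point $o\in X$, and write $|y|:=d(o,y)$.
For $r\ge0$, let $\Pc_r(X)$ be the set of Borel probability measures $\mu$ with $\int|y|^r\,d\mu(y)<\infty$, where $0^0=1$.
For $\mu\in\Pc_{p-1}(X)$, a non-empty closed set $C\subseteq X$, and $\eta\ge0$, put
\begin{align*}
f_\mu(x)&:=\int_X\big(d^p(x,y)-|y|^p\big)\,d\mu(y),\\
F_p(\mu,C,\eta)&:=\Big\{x\in C: f_\mu(x)\le\inf_Cf_\mu+\eta\Big\}.
\end{align*}
These sets do not depend on $o$.
We call $F_p(\mu,\eta):=F_p(\mu,X,\eta)$ the \textit{$\eta$-relaxed Fr\'echet $p$-mean set}, and $F_p(\mu):=F_p(\mu,0)$ the \textit{Fr\'echet $p$-mean set}.
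Taking $C=\supp(\mu)$ instead gives the \textit{support-restricted} versions $F_p^\ast(\mu,\eta)$ and $F_p^\ast(\mu)$, whose elements are also called \textit{medoids}.

Suppose that $\bar\mu_n$ is the empirical measure of $n$ independent, identically distributed (i.i.d.) samples from $\mu$.
A \textit{strong law of large numbers (SLLN)} asserts that $F_p(\bar\mu_n)$, or a relaxed version of it, converges almost surely to $F_p(\mu)$.
A \textit{one-sided} SLLN says only that the empirical set contains no spurious points in the limit.
A \textit{two-sided} SLLN says also that every population mean is eventually approximated.

One-sided laws go back to Ziezold \cite{Ziezold} and to Bhattacharya and Patrangenaru \cite{BP}.
Evans and Jaffe \cite{EJ} derived them from continuity properties of $\mu\mapsto F_p(\mu)$.
They obtained convergence in the one-sided Hausdorff distance when $\mu\in\Pc_p(X)$ and $X$ has the Heine-Borel property, meaning that closed bounded sets are compact.
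Sch\"otz \cite{Schoetz} needed only $p-1$ moments, and Blanchard and Jaffe \cite{BJ} extended this to medoids.
The most general result we know of is due to Jaffe \cite{Jaffe}, who replaced the Heine-Borel property by the existence of an auxiliary weak convergence satisfying three axioms.

Less is known about two-sided laws.
Evans and Jaffe proved one in Heine-Borel spaces when $F_p(\mu)$ is a single class of a certain equivalence relation $\sim_\mu$, and they showed that this condition is necessary in finite spaces.
They asked whether it is necessary in general, and, if not, whether some other equivalence relation gives the right condition \cite[Section~4.3]{EJ}.
Blanchard and Jaffe \cite{BJ} showed that relaxation restores two-sided convergence, and that the critical amount of relaxation is a constant multiple of
\[
a_n:=\sqrt{2\log\log n/n}.
\]
Their results require the Heine-Borel property, a finite Dudley entropy integral for every ball, and $2p-2$ moments, and they ask what happens with fewer moments.
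The recent confidence sets of Miyazaki \cite{Miyazaki} likewise rest on a Donsker condition.

Our first contribution is a two-sided SLLN with no hypothesis on the separable space $X$.
We construct a relaxation $\hat\eta_n\to0$ from the distance between the two halves of the sample, and we show (Theorem~\ref{thm:universal}) that
\[
F_p(\bar\mu_n,\hat\eta_n)\to F_p(\mu)\quad\text{in the Kuratowski sense, almost surely.}
\]
A single choice of $\hat\eta_n$ works for every $\mu\in\Pc_q(X)$ with $q>p-1$, and for every $\mu$ at all when $p=1$.
More generally, any prescribed condition $\int\Psi(|y|^{p-1})\,d\mu<\infty$ with $\Psi$ superlinear is enough.
The convergence holds in the Hausdorff metric if and only if $\mu$ is \textit{well-posed}, meaning that near-minimizers of $f_\mu$ are uniformly near to minimizers.

One would like to remove these last two conditions, and we prove that this is impossible (Theorem~\ref{thm:impossible}).
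For $p>1$, no estimator whatsoever satisfies the two-sided law on all of $\Pc_{p-1}(\Z)$.
In a certain closed bounded subset of Hilbert space, no estimator converges in the Hausdorff metric, even over a family of measures with unique means.
We also show that the relaxation must depend on the data, and that the result has no analogue for medoids.

Our second contribution is to show that well-posedness is the exact scope of the one-sided theory of \cite{EJ,Jaffe} (Theorem~\ref{thm:one-sided}).
In a complete space it is equivalent to one-sided Hausdorff continuity of $F_p$ at $\mu$.
Moreover, in every complete separable metric space, a dense $G_\delta$ set of measures is well-posed with a unique mean.

Our third contribution is a limit on what small relaxations can achieve.
Write $\sigma_\mu(x,x')\in[0,\infty]$ for the standard deviation of $d^p(x,\cdot)-d^p(x',\cdot)$ under $\mu$.
We prove (Theorem~\ref{thm:LIL}) that, almost surely, any two points $x,x'$ which are eventually approximated by $F_p(\bar\mu_n,\eta_n)$ satisfy
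\[
\sigma_\mu(x,x')\le\limsup_{n\to\infty}\eta_n/a_n .
\]
This holds in every separable space, for every $\mu\in\Pc_{p-1}(X)$, and also for medoids.
It extends the lower bound of \cite{BJ}, with the same sharp constant, to a setting where no functional limit theorem is available.
A related statement in probability, for empirical risk minimization over Donsker classes, is due to Caponnetto and Rakhlin \cite{CR}.

Taking $\eta_n=0$, we then settle the question of Evans and Jaffe (Theorem~\ref{thm:unrelaxed}).
In a Heine-Borel space, the unrelaxed two-sided SLLN for medoids holds if and only if the population medoid is unique.
The same is true for Fr\'echet means if distances to $\supp(\mu)$ separate points.
In general, the law holds if and only if certain series converge.
This last criterion is probabilistic rather than geometric, and two planar examples explain why.
The condition of \cite{EJ} is not necessary, and no equivalence relation that depends only on the null sets of $\mu$, as theirs does, can replace it (Example~\ref{ex:corner}).
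Nor can any topological condition (Example~\ref{ex:thin}).

The paper is organized as follows.
Section~\ref{sec:topology} contains the deterministic estimates, Section~\ref{sec:prob} contains three probabilistic tools, and the main results are stated and proved in Section~\ref{sec:results}.

\section{Topological Preliminaries}\label{sec:topology}

Throughout, $X$ is separable, and $B_r(x)$ and $\bar B_r(x)$ denote open and closed balls.
For closed sets $C_n$ we write
\[
\Ls\, C_n:=\{x:\liminf_n d(x,C_n)=0\},\qquad \Li\, C_n:=\{x:\lim_n d(x,C_n)=0\}.
\]
We say that $C_n\to C$ \textit{in the Kuratowski sense} if both sets equal $C$; this implies convergence in the Fell topology.
Put $\rho(A,B):=\sup_{x\in A}d(x,B)$, with $\sup\emptyset=0$ and $d(x,\emptyset)=\infty$, and put $d_H(A,B):=\max\{\rho(A,B),\rho(B,A)\}$.

The bounded Lipschitz metric
\[
\beta(\mu,\nu):=\sup\Big\{\int h\,d(\mu-\nu): |h|\le1,\ \mathrm{Lip}(h)\le1\Big\}
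\]
metrizes weak convergence \cite[Theorem~11.3.3]{Dudley}.
We give $\Pc_{p-1}(X)$ the metrizable topology $\weakp$ in which $\mu_n\to\mu$ means weak convergence together with convergence of $\int|y|^{p-1}d\mu_n$ to $\int|y|^{p-1}d\mu$.
Such a sequence is uniformly integrable: if
\[
T_M(\nu):=\int_{\{|y|>M\}}|y|^{p-1}\,d\nu(y),
\]
then $\sup_nT_M(\mu_n)\to0$ as $M\to\infty$.
The mean value theorem gives
\begin{equation}\label{eqn:power}
|d^p(x,y)-d^p(z,y)|\le p\,d(x,z)\max\{d(x,y),d(z,y)\}^{p-1},
\end{equation}
so $f_\mu$ is finite and Lipschitz on bounded sets.

The first three results are quantitative forms of standard arguments; compare \cite{RangaRao,Schoetz,Jaffe}.

\begin{lemma}\label{lem:bounded}
Suppose that $\mu_n\to\mu$ in $\weakp$, and let $r\ge0$.
There is $R\ge1$ such that, for all $\nu\in\{\mu,\mu_1,\mu_2,\ldots\}$ and all closed $C$ meeting $\bar B_r(o)$, the function $f_\nu$ is bounded below and $F_p(\nu,C,1)\subseteq\bar B_R(o)$.
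\end{lemma}

\begin{proof}
Choose $M\ge1$ with $T_M(\nu)\le1/(4p)$ for all these $\nu$, so that also $\nu(|y|>M)\le1/4$.
Let $s:=|x|\ge2M$.
The integrand defining $f_\nu(x)$ is at least $(s-M)^p-M^p\ge0$ when $|y|\le M$, and by \eqref{eqn:power} it is always at least $-ps|y|^{p-1}$.
Hence
\[
f_\nu(x)\ge\tfrac34\big((s-M)^p-M^p\big)-\tfrac14s,
\]
which tends to infinity with $s$.
By \eqref{eqn:power}, $|f_\nu|$ is bounded on each ball, uniformly in $\nu$.
Both claims follow.
\end{proof}

Define $\Delta_R(\mu,\nu):=\sup_{|x|\le R}|f_\mu(x)-f_\nu(x)|$.

\begin{lemma}\label{lem:uniform}
For $R\ge1$ there is $K=K(p,R)$ such that, for all $\mu,\nu\in\Pc_{p-1}(X)$ and $M\ge1$,
\[
\Delta_R(\mu,\nu)\le K\big(M^{p-1}\beta(\mu,\nu)+T_M(\mu)+T_M(\nu)\big).
\]
If $p=1$, then $\Delta_R(\mu,\nu)\le K\beta(\mu,\nu)$.
\end{lemma}

\begin{proof}
Fix $|x|\le R$ and put $h(y):=d^p(x,y)-|y|^p$.
If $p=1$, then $h$ is $2$-Lipschitz and $|h|\le R$, which gives the second claim.
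In general, \eqref{eqn:power} shows that $|h(y)|\le pR(R+|y|)^{p-1}$ and that $h$ is $2p(R+M+1)^{p-1}$-Lipschitz on $\bar B_{M+1}(o)$.
Let $\chi(y):=\min\{1,(M+1-|y|)^+\}$.
For a suitable $K$, the supremum norm and the Lipschitz constant of $\chi h$ are at most $KM^{p-1}$, while $|(1-\chi)h|\le K|y|^{p-1}\ind\{|y|>M\}$.
Now integrate $h=\chi h+(1-\chi)h$ against $\mu-\nu$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
In the setting of Lemma~\ref{lem:bounded}, put $\gamma_n:=2\Delta_R(\mu_n,\mu)$.
Then $\gamma_n\to0$.
Moreover, for all closed $C$ meeting $\bar B_r(o)$ and all $\eta\in[0,1]$,
\[
F_p(\mu_n,C,\eta)\subseteq F_p(\mu,C,\eta+\gamma_n)\quad\text{and}\quad F_p(\mu,C,\eta)\subseteq F_p(\mu_n,C,\eta+\gamma_n).
\]
\end{proposition}

\begin{proof}
For the first claim, let $n\to\infty$ and then $M\to\infty$ in Lemma~\ref{lem:uniform}.
By Lemma~\ref{lem:bounded}, the sets on the left of the inclusions lie in $\bar B_R(o)$, and the infima of $f_\mu$ and $f_{\mu_n}$ over $C$ may be taken over $C\cap\bar B_R(o)$.
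On that set the two functions differ by at most $\gamma_n/2$.
\end{proof}

The following notion is classical in optimization \cite{DZ}.

\begin{definition}
A measure $\mu\in\Pc_{p-1}(X)$ is \textit{well-posed} if $\rho(F_p(\mu,\eta),F_p(\mu))\to0$ as $\eta\downarrow0$.
\end{definition}

Since $F_p(\mu,\eta)\ne\emptyset$ for $\eta>0$, a well-posed measure has a mean, but its mean set need not be compact.
If $X$ has the Heine-Borel property, then for every non-empty closed $C$ the sets $F_p(\mu,C,\eta)$ with $0<\eta\le1$ are non-empty, compact and nested.
Hence $F_p(\mu,C,0)$ is non-empty and compact, and
\begin{equation}\label{eqn:HB}
\rho\big(F_p(\mu,C,\eta),F_p(\mu,C,0)\big)\to0\quad\text{as }\eta\downarrow0 .
\end{equation}
In particular, every measure on such a space is well-posed.

We next show that well-posedness is generic with no compactness at all.
Adding an atom at an existing mean is known to produce uniqueness; see \cite[Lemma~1]{HEH} and \cite{HL}.
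We add an atom at an approximate mean instead, and follow the Baire category proof of the variational principle in \cite{DGZ}.
For $W\subseteq X$, set
\[
\mathcal O(W):=\{\nu\in\Pc_{p-1}(X):F_p(\nu,\eta)\subseteq W\text{ for some }\eta>0\}.
\]

\begin{lemma}\label{lem:perturb}
Each set $\mathcal O(W)$ is open.
Moreover, suppose that $z_k\in F_p(\mu,\eta_k)$, where $0<\eta_k\le1$ and $\eta_k\to0$.
Then there are $\nu_k\to\mu$ such that, for every $\varepsilon>0$, we have $\nu_k\in\mathcal O(B_\varepsilon(z_k))$ for all large $k$.
\end{lemma}

\begin{proof}
If $F_p(\nu,\eta)\subseteq W$ with $0<\eta\le1$ and $\nu_n\to\nu$, then $F_p(\nu_n,\eta/2)\subseteq W$ for large $n$ by Proposition~\ref{prop:sandwich}.
This proves openness.

Put $t_k:=\sqrt{\eta_k}$ and $\nu_k:=(\mu+t_k\delta_{z_k})/(1+t_k)$.
The $z_k$ are bounded by Lemma~\ref{lem:bounded}, so $\nu_k\to\mu$.
If $x\in F_p(\nu_k,\eta_k)$, then
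\[
2\eta_k\ge(1+t_k)\big(f_{\nu_k}(x)-f_{\nu_k}(z_k)\big)=f_\mu(x)-f_\mu(z_k)+t_kd^p(x,z_k)\ge-\eta_k+t_kd^p(x,z_k).
\]
Thus $d^p(x,z_k)\le3t_k$, which tends to zero.
\end{proof}

\begin{proposition}\label{prop:generic}
If $X$ is complete, then the set $\mathcal G$ of well-posed measures with exactly one Fr\'echet $p$-mean is a dense $G_\delta$ subset of $\Pc_{p-1}(X)$.
\end{proposition}

\begin{proof}
The map $\mu\mapsto(1+|y|^{p-1})\mu$ identifies $\Pc_{p-1}(X)$ with a weakly closed set of finite measures on the Polish space $X$.
So $\Pc_{p-1}(X)$ is Polish.
By Lemma~\ref{lem:perturb}, each set $\mathcal G_j:=\bigcup_{z\in X}\mathcal O(B_{1/j}(z))$ is open and dense.
A measure $\mu$ lies in every $\mathcal G_j$ if and only if the diameter of $F_p(\mu,\eta)$ tends to $0$ as $\eta\downarrow0$.
By Cantor's intersection theorem, this is equivalent to $\mu\in\mathcal G$.
Baire's theorem finishes the proof.
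\end{proof}

\section{Probabilistic Preliminaries}\label{sec:prob}

From now on, $Y_1,Y_2,\ldots$ are i.i.d.\ with law $\mu\in\Pc_{p-1}(X)$ on a complete probability space.
By Varadarajan's theorem \cite[Theorem~11.4.1]{Dudley} and the classical SLLN, $\bar\mu_n\to\mu$ in $\weakp$ almost surely.
Measurability causes no difficulty below, because the infimum of a continuous function over a fixed subset of $X$ is a countable infimum.

Our first tool is an observable bound on $\beta(\bar\mu_n,\mu)$.
Comparing the two halves of a sample for such a purpose is a familiar device in learning theory \cite{BBL}.
For $n\ge2$ and $m:=\lfloor n/2\rfloor$, define
\[
D_n:=\beta\Big(\frac1m\sum_{i=1}^m\delta_{Y_i},\frac1m\sum_{i=m+1}^{2m}\delta_{Y_i}\Big),\qquad\hat\beta_n:=D_n+n^{-1/3}.
\]

\begin{lemma}\label{lem:split}
Almost surely, $\hat\beta_n\to0$ and $\beta(\bar\mu_n,\mu)\le\hat\beta_n$ for all large $n$.
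\end{lemma}

\begin{proof}
Put $e_n:=\E\beta(\bar\mu_n,\mu)$, which tends to $0$ by bounded convergence.
We claim that
\[
e_n\le e_m\le\E D_n\le2e_m .
\]
The first inequality holds by convexity, since $\bar\mu_n$ is the average of the empirical measures of its subsamples of size $m$.
The second is Jensen's inequality conditional on $Y_1,\ldots,Y_m$, and the third is the triangle inequality.

Changing one sample changes each of $\beta(\bar\mu_n,\mu)$ and $D_n$ by at most $6/n$.
By the bounded differences inequality \cite{McDiarmid}, each differs from its mean by more than $\frac12n^{-1/3}$ with probability at most $2\exp(-n^{1/3}/72)$.
So, almost surely, for all large $n$,
\[
\beta(\bar\mu_n,\mu)\le\E D_n+\tfrac12n^{-1/3}\le\hat\beta_n\le2e_m+\tfrac32n^{-1/3}.\qedhere
\]
\end{proof}

Our second tool is a converse Borel-Cantelli lemma for symmetric events, which may well be folklore.
The correlation bound in its proof is a simple case of the one in \cite{DKS}.

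\begin{lemma}\label{lem:zero-one}
For each $n$, let $A_n$ be an event that is determined by $Y_1,\ldots,Y_n$ and invariant under their permutations.
Put $E_k:=\bigcup_{2^k\le n<2^{k+1}}A_n$.
Then the probability that infinitely many $A_n$ occur is $0$ if $\sum_k\P(E_k)<\infty$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
The convergent case is the Borel-Cantelli lemma.
Write $q_k:=\P(E_k)$, let $j<k$, and split $\{1,\ldots,2^k\}$ into $N:=2^{k-j-1}$ blocks of length $2^{j+1}$.
The indicator of $E_j$ is a function of the samples in the first block.
Applying this function to every block gives i.i.d.\ variables $I_1,\ldots,I_N$.
Since $E_k$ is invariant under permutations of the first $2^k$ samples,
\[
\Cov(\ind_{E_j},\ind_{E_k})=\Cov\Big(\frac1N\sum_{i=1}^NI_i,\ind_{E_k}\Big)\le\sqrt{\frac{q_jq_k}{N}}\le2^{-(k-j-1)/2}\,\frac{q_j+q_k}2 .
\]
Summing, we find that $S_l:=\sum_{k\le l}\ind_{E_k}$ satisfies $\Var S_l\le8\,\E S_l$.
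If $\E S_l\to\infty$, then Chebyshev's inequality gives $S_l\to\infty$ in probability, and hence almost surely by monotonicity.
\end{proof}

Our third tool shows that the empirical minima over two small balls cannot stay close to each other.
Without an entropy condition we cannot approximate these minima by sums of independent variables.
We therefore compare their values under two opposite tilts of $\mu$, so that the unknown bias cancels.

\begin{proposition}\label{prop:anti}
Let $x,x'\in X$ and $0\le c<\sigma_\mu(x,x')$.
There is $\varepsilon>0$ such that, almost surely, for infinitely many $n$ the set $F_p(\bar\mu_n,ca_n)$ is disjoint from at least one of $B_\varepsilon(x)$ and $B_\varepsilon(x')$.
The same holds for $F_p^\ast(\bar\mu_n,ca_n)$.
\end{proposition}

\begin{proof}
Write $\xi:=d^p(x,\cdot)-d^p(x',\cdot)$, which is $\mu$-integrable by \eqref{eqn:power}.

\textit{Step 1: The direction of the tilt.}
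Let $W_k$ be the set $\{|\xi|\le k\}$ with all points of $B_{1/k}(x)\cup B_{1/k}(x')$ other than $x$ and $x'$ removed.
These sets increase to $X$.
For large $k$, let $m_k$ be the average of $\xi$ over $W_k$, and put $g_k:=(\xi-m_k)\ind_{W_k}$.
By monotone convergence,
\[
\int g_k\xi\,d\mu=\int g_k^2\,d\mu=\frac1{2\mu(W_k)}\iint_{W_k^2}(\xi(y)-\xi(y'))^2\,d\mu(y)\,d\mu(y')\to\sigma^2_\mu(x,x').
\]
Normalizing $g_k$ for a large fixed $k$, we get a bounded function $g$ which vanishes off $W_k$ and satisfies $\int g\,d\mu=0$, $\int g^2d\mu=1$ and $\int g\xi\,d\mu>c$.

The function $L(y):=p(1+d(x,y))^{p-1}+p(1+d(x',y))^{p-1}$ is $\mu$-integrable.
Choose $0<\varepsilon\le1/k$ and $\kappa\in(0,1)$ such that
\[
s:=\int g\xi\,d\mu-\varepsilon\int|g|L\,d\mu\quad\text{satisfies}\quad\kappa s>c .
\]
Put $U:=B_\varepsilon(x)$ and $U':=B_\varepsilon(x')$.
By \eqref{eqn:power},
\begin{equation}\label{eqn:local}
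|d^p(z,y)-d^p(z',y)-\xi(y)|\le\varepsilon L(y)\qquad\text{for }z\in U,\ z'\in U',\ y\in X.
\end{equation}
For $\mathbf y\in X^n$, define
\begin{align*}
G(\mathbf y)&:=\inf_{z\in U}\sum_{i=1}^nd^p(z,y_i)-\inf_{z'\in U'}\sum_{i=1}^nd^p(z',y_i)\\
&\phantom{:}=\inf_{z\in U}\sup_{z'\in U'}\sum_{i=1}^n\big(d^p(z,y_i)-d^p(z',y_i)\big),
\end{align*}
and let $A_n:=\{\mathbf y:|G(\mathbf y)|>nca_n\}$.
If $(Y_1,\ldots,Y_n)\in A_n$, then $F_p(\bar\mu_n,ca_n)$ cannot meet both $U$ and $U'$.
By Lemma~\ref{lem:zero-one}, it suffices to prove that $\mu^{\otimes n}(A_n)\ge1/\log n$ for large $n$.

\textit{Step 2: Coupling the two tilts.}
Put $\theta:=\kappa a_n$ and $b:=\int|g|\,d\mu$, and write $g^\pm$ for the positive and negative parts of $g$.
For large $n$, we have the probability measures
\[
\mu^\pm:=(1\pm\theta g)\mu=(1-\theta|g|)\mu+2\theta g^\pm\mu .
\]
Couple samples $\mathbf Y^\pm$ from $(\mu^\pm)^{\otimes n}$ as follows.
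Each index independently belongs to a set $J$ with probability $\theta b$.
For $i\notin J$, draw $Y_i^+=Y_i^-$ from the normalization of $(1-\theta|g|)\mu$.
For $i\in J$, draw $Y_i^+$ and $Y_i^-$ independently from $2g^+\mu/b$ and $2g^-\mu/b$.
Applying \eqref{eqn:local} for each pair $(z,z')$ gives
\begin{equation}\label{eqn:shift}
G(\mathbf Y^+)-G(\mathbf Y^-)\ge\sum_{i\in J}\big((\xi-\varepsilon L)(Y_i^+)-(\xi+\varepsilon L)(Y_i^-)\big).
\end{equation}
Given $J$, the summands are i.i.d., with a law that does not depend on $n$ and has mean $2s/b$.
Also $n\theta\to\infty$, so $|J|/(n\theta)\to b$ in probability.
By the weak law of large numbers, the right side of \eqref{eqn:shift} divided by $na_n$ tends in probability to $2\kappa s>2c$.

Thus, with probability tending to one, at least one of $\mathbf Y^+$ and $\mathbf Y^-$ lies in $A_n$.
For each large $n$ there is therefore a choice of sign with $(\mu^\pm)^{\otimes n}(A_n)\ge1/3$.

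\textit{Step 3: Removing the tilt.}
Choose $r>1$ with $r\kappa^2<1$.
Since $g$ is bounded, $\int(1\pm\theta g)^rd\mu=1+\frac12r(r-1)\theta^2+O(\theta^3)$.
H\"older's inequality gives
\[
\frac13\le\mu^{\otimes n}(A_n)^{(r-1)/r}\Big(\int(1\pm\theta g)^rd\mu\Big)^{n/r}.
\]
As $n\theta^2/2=\kappa^2\log\log n$, we conclude that for large $n$,
\[
\mu^{\otimes n}(A_n)\ge3^{-r/(r-1)}(\log n)^{-r\kappa^2+o(1)}\ge1/\log n .
\]

\textit{Step 4: Medoids.}
In the definition of $G$, replace $U$ and $U'$ by their intersections with $\{y_1,\ldots,y_n\}$, and add to $A_n$ all $\mathbf y$ for which one of these intersections is empty.
Only \eqref{eqn:shift} needs a new justification.
It remains true whenever the intersections are non-empty and are the same for $\mathbf Y^+$ and $\mathbf Y^-$.

Because $g$ vanishes off $W_k$, a point $Y_i^\pm$ with $i\in J$ almost surely lies in $U\cup U'$ only if it equals $x$ or $x'$ and is an atom of $\mu$.
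With probability tending to one, each such atom also appears among the common samples $Y_i^+=Y_i^-$, $i\notin J$.
In that case the intersections agree.
So again, with probability tending to one, at least one of $\mathbf Y^\pm$ lies in $A_n$, and Step 3 applies unchanged.
\end{proof}

\section{Proofs of the Main Probabilistic Results}\label{sec:results}

\subsection{One-Sided SLLNs}

We begin by identifying the measures for which the continuity method of \cite{EJ,Jaffe} works.
The equivalence of (i) and (ii) below is an instance of the classical link between well-posedness and stability \cite{DZ}.
The point of (iii) is that it involves exact minimizers only.

\begin{theorem}\label{thm:one-sided}
Let $X$ be a complete separable metric space.
For $\mu\in\Pc_{p-1}(X)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is well-posed.
\item[(ii)] Almost surely, $\rho(F_p(\bar\mu_n,\eta_n),F_p(\mu))\to0$ for every non-negative sequence $\eta_n\to0$.
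\item[(iii)] $\rho(F_p(\mu_n),F_p(\mu))\to0$ whenever $\mu_n\to\mu$ in $\weakp$.
\end{enumerate}
For all $\mu$ in a dense $G_\delta$ subset of $\Pc_{p-1}(X)$, these conditions hold and $F_p(\mu)$ is a singleton.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sandwich} shows that (i) implies (ii) and (iii).
Applied with $\mu_n=\bar\mu_n$, it also gives $F_p(\mu,1/n)\subseteq F_p(\bar\mu_n,1/n+\gamma_n)$, so (ii) implies (i).

Suppose that (i) fails.
Then there are $\varepsilon>0$ and $z_k\in F_p(\mu,1/k)$ with $d(z_k,F_p(\mu))\ge2\varepsilon$.
Lemma~\ref{lem:perturb} gives $\nu_k\to\mu$ with $\nu_k$ in the open set $\mathcal O(B_\varepsilon(z_k))$ for large $k$.
By Proposition~\ref{prop:generic}, we may move $\nu_k$ slightly within this set so that $\nu_k\in\mathcal G$, while still $\nu_k\to\mu$.
Then $\emptyset\ne F_p(\nu_k)\subseteq B_\varepsilon(z_k)$, so $\rho(F_p(\nu_k),F_p(\mu))\ge\varepsilon$ and (iii) fails.
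The last claim is Proposition~\ref{prop:generic}.
\end{proof}

\begin{remark}\label{rem:Jaffe}
Jaffe \cite[Corollary~3.10]{Jaffe} proves (iii) for every $\mu\in\Pc_{p-1}(X)$ when $X$ is separable and admits a weak convergence in his sense.
His axioms imply completeness, so all these measures are well-posed.
This covers separable uniformly convex Banach spaces, separable Hadamard spaces, and the Wasserstein spaces treated in \cite{Jaffe}.
We do not claim that well-posedness is necessary for the i.i.d.\ law along the single sequence $\eta_n=0$.
\end{remark}

The generic statement of Theorem~\ref{thm:one-sided} applies to spaces in which the SLLN does not always hold, and which therefore lie outside the earlier theory.

\begin{example}[failure in $L^1$]
Let $X=L^1[0,1]$ and $p>1$, and let $w_0,w_1,\ldots$ be the Walsh functions.
Let $\mu$ be carried by the points $\pm w_j$, with $\mu\{w_j\}=\mu\{-w_j\}>0$ for all $j$.
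We have $\|x-w_j\|+\|x+w_j\|\ge2$, with equality if and only if $|x(t)|\le1$ almost everywhere, and in that case $\|x\mp w_j\|=1\mp\int xw_j$.
Strict convexity of $u\mapsto u^p$ and completeness of the Walsh system now give $F_p(\mu)=\{0\}$.

Truncating $x$ to $[-1,1]$ does not increase its distance to any sample.
After truncation, $f_{\bar\mu_n}(x)$ depends only on the averages of $x$ over the dyadic intervals of some fixed generation.
So the minimum is attained, and it is attained by a function with values in $\{-1,1\}$.
Thus $\rho(F_p(\bar\mu_n),F_p(\mu))\ge1$ for every $n$.
\end{example}

\subsection{Two-Sided SLLNs with Relaxation}

Fix a non-decreasing function $\Psi:[0,\infty)\to[1,\infty)$ with $\Psi(t)/t\to\infty$, and define
\[
\omega(b):=\sqrt b+\sup_{t\ge b^{-1/2}}\frac t{\Psi(t)},\qquad\hat\eta_n:=\sqrt{\omega(\hat\beta_n)} .
\]
This relaxation depends only on $\Psi$ and on the distances between the samples.
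It is positive, and by Lemma~\ref{lem:split} it tends to zero almost surely.

\begin{theorem}\label{thm:universal}
Let $X$ be a separable metric space, and suppose that $\int\Psi(|y|^{p-1})\,d\mu(y)<\infty$ for some choice of base point.
Then, almost surely,
\begin{equation}\label{eqn:sandwich}
F_p(\mu,\hat\eta_n/2)\subseteq F_p(\bar\mu_n,\hat\eta_n)\subseteq F_p(\mu,2\hat\eta_n)\quad\text{for all large }n,
\end{equation}
and $F_p(\bar\mu_n,\hat\eta_n)\to F_p(\mu)$ in the Kuratowski sense.
Moreover, $d_H(F_p(\bar\mu_n,\hat\eta_n),F_p(\mu))\to0$ almost surely if and only if $\mu$ is well-posed.
\end{theorem}

\begin{proof}
Work on the event of probability one on which $\bar\mu_n\to\mu$ in $\weakp$, the conclusions of Lemma~\ref{lem:split} hold, and the integrals $\int\Psi(|y|^{p-1})\,d\bar\mu_n$ are bounded.
Take $R$ and $\gamma_n$ from Proposition~\ref{prop:sandwich} with $C=X$.

If $p=1$, then Lemma~\ref{lem:uniform} gives $\gamma_n=O(\hat\beta_n)$.
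If $p>1$, then for large $n$ we apply that lemma with $M^{p-1}=\hat\beta_n^{-1/2}$, noting that
\[
M^{p-1}\beta(\bar\mu_n,\mu)\le\hat\beta_n^{1/2},\qquad T_M(\nu)\le\omega(\hat\beta_n)\int\Psi(|y|^{p-1})\,d\nu(y).
\]
In both cases $\gamma_n=O(\hat\eta_n^2)$.
So $\gamma_n\le\hat\eta_n/2$ for large $n$, and Proposition~\ref{prop:sandwich} gives \eqref{eqn:sandwich}.

The closed sets $F_p(\mu,\eta)$ decrease to $F_p(\mu)$ as $\eta\downarrow0$, so \eqref{eqn:sandwich} gives Kuratowski convergence.
It also shows that, for large $n$, the Hausdorff distance in question lies between $\rho(F_p(\mu,\hat\eta_n/2),F_p(\mu))$ and $\rho(F_p(\mu,2\hat\eta_n),F_p(\mu))$.
This proves the last claim.
\end{proof}

The choice $\Psi(t)=(1+t)\log(e+t)$ covers every $\mu\in\Pc_q(X)$ with $q>p-1$ at once, and the hypothesis is vacuous when $p=1$.
We get convergence in the Hausdorff metric in all Heine-Borel spaces and in all the spaces of Remark~\ref{rem:Jaffe}.
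The relaxation $\hat\eta_n$ is designed for generality, and it is larger than that of \cite{BJ} where the latter applies.

We now show that the theorem cannot be improved in any of four natural directions.
An \textit{estimator} is a sequence of closed sets $\hat F_n=\hat F_n(Y_1,\ldots,Y_n)$.
Only discrete measures are used, so no measurability condition is needed.
The diagonal construction for (a) and (b) follows the idea of Dembo and Peres \cite{DP}, and (c) builds on Cover's problem of deciding whether a mean is rational \cite{Cover}.

\begin{theorem}\label{thm:impossible}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p>1$ and $X=\Z$. No estimator converges almost surely to $F_p(\mu)$ in the Kuratowski sense for every $\mu\in\Pc_{p-1}(X)$.
\item[(b)] Let $X=[-1,2]$. No estimator converges almost surely to $F_2^\ast(\mu)$ in the Kuratowski sense for every $\mu$.
\item[(c)] There is a closed bounded subset $X$ of a separable Hilbert space on which no estimator satisfies $d_H(\hat F_n,F_2(\mu))\to0$ almost surely for every $\mu$ with a unique mean.
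\item[(d)] For each $p$ there is a countable, bounded, complete space $X$ with the following property. For every deterministic sequence $\eta_n\to0$ there is a well-posed $\mu$ such that, almost surely, $F_p(\mu)\not\subseteq\Li\,F_p(\bar\mu_n,\eta_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a finite measure $\lambda$, write $\P_\lambda$ for sampling from its normalization, and apply $F_p$ and $F_p^\ast$ to that normalization.
In (a) and (b), we assume that such an estimator exists.
We will construct an open set $U$, measures $\lambda_1\le\lambda_2\le\cdots$ of mass at least $1$, and integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{eqn:diagonal}
\P_{\lambda_k}(\hat F_{n_k}\cap U\ne\emptyset)\le\frac14,\qquad(\lambda_{k+1}-\lambda_k)(X)\le\frac{2^{-k}}{4n_k}.
\end{equation}
The normalizations of $\lambda_k$ and of $\lambda:=\lim_j\lambda_j$ are then within $1/(4n_k)$ in total variation.
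Hence $\P_\lambda(\hat F_{n_k}\cap U\ne\emptyset)\le1/2$ for all $k$.
This is a contradiction if the target set for $\lambda$ meets $U$.

(a) Let $U=\{0\}$ and $\ell(y):=|y|^p-|y-1|^p$.
Then $\ell(1)=1$, $\ell(y)<0$ for $y\le0$, and $|\ell(y)|\sim p|y|^{p-1}$ as $|y|\to\infty$.
Note that $f_\mu(0)-f_\mu(1)=\int\ell\,d\mu$ and that $f_\mu$ is convex.
So $0\notin F_p(\mu)$ if this integral is positive, and $0\in F_p(\mu)$ if it vanishes.

Start with $\lambda_1:=\delta_0+2\delta_1$.
Given a finitely supported $\lambda_k$ with $s_k:=\int\ell\,d\lambda_k>0$, choose $n_k$ so that the first part of \eqref{eqn:diagonal} holds.
Then set
\[
\lambda_{k+1}:=\lambda_k+\frac{s_k}{|\ell(y_k)|}\delta_{y_k}+s_{k+1}\delta_1,
\]
where $y_k$ is so negative and $s_{k+1}\in(0,2^{-k})$ is so small that the second part holds.
Indeed $\int\ell\,d\lambda_{k+1}=s_{k+1}$.
Since $\sum_ks_k<\infty$, the limit satisfies $\int|\ell|\,d\lambda<\infty$ and $\int\ell\,d\lambda=0$.
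So $\lambda$ has $p-1$ moments and $0\in F_p(\lambda)$.

(b) Here $F_2^\ast(\mu)$ consists of the points of $\supp(\mu)$ nearest to the barycenter of $\mu$.
Let $U=(0,2]$, let $\lambda_1:=2\delta_{-1}+\delta_2$, and put
\[
\lambda_{k+1}:=\lambda_k+s_k\big(\delta_{1+1/k}+(1+1/k)\delta_{-1}\big)
\]
with $s_k>0$.
All of these measures have barycenter $0$, and $F_2^\ast(\lambda_k)=\{-1\}$.
As $X$ is compact, we can choose $n_k$ and then $s_k$ to satisfy \eqref{eqn:diagonal}.
But $1\in\supp(\lambda)$, so $F_2^\ast(\lambda)=\{-1,1\}$ meets $U$.

(c) Put $I:=[\frac14,\frac34]$.
Let $H$ have an orthonormal basis $(e_\alpha)$ indexed by the disjoint union of $I\cap\Q$ and the set of finite words of positive integers.
For rational $s\in I$, put $u(s):=e_s$.
For irrational $s\in I$, put $u(s):=\sum_{k\ge1}2^{-k/2}e_{w_k(s)}$, where $w_k(s)$ lists the first $k$ partial quotients of $s$.
These are unit vectors.
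In $\R\oplus H$, let $x_s:=(s,u(s)/10)$ and
\[
X:=\{(0,0),(1,0)\}\cup\{x_s:s\in I\}.
\]
Each point of $Q:=\{x_s:s\in I\cap\Q\}$ is at distance at least $1/10$ from every other point of $X$.
If $(x_{s_j})$ is a Cauchy sequence with all $s_j$ irrational, then each partial quotient of $s_j$ is eventually constant, so $x_{s_j}\to x_s$ for an irrational $s\in I$.
Thus $X$ is closed.

For $t\in I$, let $\mu_t:=(1-t)\delta_{(0,0)}+t\delta_{(1,0)}$.
Its mean set consists of the points of $X$ nearest to $(t,0)$, so $F_2(\mu_t)=\{x_t\}$.
If the estimator existed, the polynomials $t\mapsto\P_{\mu_t}(\hat F_n\cap Q\ne\emptyset)$ would converge pointwise on $I$ to the indicator of $\Q$.
This is impossible, because a pointwise limit of continuous functions on $I$ has a point of continuity.

(d) Let $X$ be the disjoint union of $\N\times\{-1,1\}$ and the set $\Sigma$ of finitely supported sequences in $\{-1,0,1\}$.
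Put $d^p(s,(j,e)):=(5+es_j)/4$ for $s\in\Sigma$, and put $d^p:=2$ for all other pairs of distinct points.
All non-zero distances lie in $[1,2]$, so $d$ is a complete metric.

Choose increasing $n_k\ge4^k$ with $\eta_{n_k}<2^{-k}/8$, and disjoint sets $J_k\subseteq\N$ of size $n_k^3$, for $k\ge1$.
Let $\mu$ spread mass $2^{-k}$ uniformly over $J_k\times\{-1,1\}$.
Then $\int d^p(x,\cdot)\,d\mu$ equals $5/4$ for $x\in\Sigma$ and is at least $3/2$ otherwise.
So $\mu$ is well-posed and $F_p(\mu)=\Sigma$.

With probability tending to one as $k\to\infty$, at least $2^{-k}n_k/2$ of the first $n_k$ samples fall in $J_k\times\{-1,1\}$, and those that do have distinct first coordinates.
Define $s\in\Sigma$ by $s_j:=-e$ for each such sample $(j,e)$, and $s_j:=0$ otherwise.
Then $f_{\bar\mu_{n_k}}(0)-f_{\bar\mu_{n_k}}(s)\ge2^{-k}/8>\eta_{n_k}$.
So, almost surely, the isolated point $0\in\Sigma$ lies outside $F_p(\bar\mu_n,\eta_n)$ for infinitely many $n$.
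\end{proof}

Next we bound from below the amount of relaxation that any two-sided law requires.

\begin{theorem}\label{thm:LIL}
Let $X$ be a separable metric space and $\mu\in\Pc_{p-1}(X)$.
Almost surely, for every non-negative sequence $(\eta_n)$ and all $x,x'\in\Li\,F_p(\bar\mu_n,\eta_n)$, we have
\[
\sigma_\mu(x,x')\le\limsup_{n\to\infty}\frac{\eta_n}{a_n}.
\]
The same holds with $F_p^\ast$ in place of $F_p$.
\end{theorem}

\begin{proof}
Fix a rational $c\ge0$.
Since $X^2$ is second countable, the set of pairs with $\sigma_\mu>c$ is covered by countably many of the products $U\times U'$ of balls provided by Proposition~\ref{prop:anti}.
Almost surely, the conclusion of that proposition holds for all of these products and all rational $c$.

Suppose that $\limsup_n\eta_n/a_n<c<\sigma_\mu(x,x')$, and choose one of the products containing $(x,x')$.
For large $n$ we have $F_p(\bar\mu_n,\eta_n)\subseteq F_p(\bar\mu_n,ca_n)$.
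So $F_p(\bar\mu_n,\eta_n)$ misses $U$ or $U'$ infinitely often, and $x$ and $x'$ cannot both lie in the lower limit.
The proof for $F_p^\ast$ is the same.
\end{proof}

In particular, two-sided convergence requires
\[
\limsup_{n\to\infty}\eta_n/a_n\ge\sup\{\sigma_\mu(x,x'):x,x'\in F_p(\mu)\}.
\]
Under the hypotheses of \cite{BJ}, it is shown there that $\eta_n=ca_n$ suffices for any larger constant $c$, so the bound is sharp.
With fewer than $2p-2$ moments the supremum can be infinite, and then no relaxation of order $a_n$ suffices.

\subsection{Two-Sided SLLNs without Relaxation}

Call $x,x'\in X$ \textit{twins} if $d(x,\cdot)=d(x',\cdot)$ on $\supp(\mu)$.
In this language, the relation $x\sim_\mu x'$ of \cite{EJ} requires, for all small $\varepsilon$, a measurable choice of a twin in $B_\varepsilon(x')$ for each point of $B_\varepsilon(x)$, and vice versa.

In a Heine-Borel space, the sets $F_p(\bar\mu_n)$ and $F_p^\ast(\bar\mu_n)$ are non-empty, and by Lemma~\ref{lem:bounded} they almost surely lie in a fixed compact set.
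So for them, convergence in the Kuratowski sense, in the Fell topology, and in the Hausdorff metric all coincide.

\begin{theorem}\label{thm:unrelaxed}
Let $X$ have the Heine-Borel property, and let $\mu\in\Pc_{p-1}(X)$.
\begin{enumerate}
\item[(a)] The probability that $d_H(F_p^\ast(\bar\mu_n),F_p^\ast(\mu))\to0$ is $1$ if $F_p^\ast(\mu)$ is a singleton, and is $0$ otherwise.
\item[(b)] The probability that $d_H(F_p(\bar\mu_n),F_p(\mu))\to0$ is $1$ if
\begin{equation}\label{eqn:test}
\sum_{k=1}^\infty\P\big(F_p(\bar\mu_n)\cap\bar B_\varepsilon(x)=\emptyset\text{ for some }n\in[2^k,2^{k+1})\big)<\infty
\end{equation}
for all $x\in F_p(\mu)$ and $\varepsilon>0$, and is $0$ otherwise.
\item[(c)] If the probability in {\rm(b)} is $1$, then all points of $F_p(\mu)$ are twins. In particular, if no two distinct points of $X$ are twins, as when $\supp(\mu)=X$, then this probability is $1$ if and only if $F_p(\mu)$ is a singleton.
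\end{enumerate}
\end{theorem}

\begin{proof}
The one-sided laws are known here \cite{Schoetz,BJ}, but we recall how they follow from Section~\ref{sec:topology}.
For $F_p$, combine \eqref{eqn:HB} with Proposition~\ref{prop:sandwich}.
For $F_p^\ast$, put $S:=\supp(\mu)$ and $C_n:=\{Y_1,\ldots,Y_n\}$.
Almost surely the samples form a dense subset of $S$, so $\epsilon_n:=\min_{C_n}f_\mu-\inf_Sf_\mu\to0$.
Proposition~\ref{prop:sandwich} with $r=|Y_1|$ gives
\[
F_p^\ast(\bar\mu_n)\subseteq F_p(\mu,C_n,\gamma_n)\subseteq F_p(\mu,S,\gamma_n+\epsilon_n),
\]
and \eqref{eqn:HB} applies again.
When the limit is a singleton, one-sided convergence of non-empty sets is Hausdorff convergence.
This proves the sufficiency of uniqueness in (a) and (c).

Suppose next that Hausdorff convergence holds with positive probability, for either $F_p$ or $F_p^\ast$, and let $x,x'$ be two points of the limit.
Theorem~\ref{thm:LIL} with $\eta_n=0$ gives $\sigma_\mu(x,x')=0$.
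The continuous function $d^p(x,\cdot)-d^p(x',\cdot)$ has integral $f_\mu(x)-f_\mu(x')=0$, so it vanishes on $S$.
That is, $x$ and $x'$ are twins.
If $x\in S$, then evaluating at $x$ gives $x'=x$.
This proves (a) and (c).

For (b), let $B$ be a closed ball.
By compactness,
\[
A_n:=\{F_p(\bar\mu_n)\cap B=\emptyset\}=\Big\{\inf_Bf_{\bar\mu_n}>\inf_Xf_{\bar\mu_n}\Big\},
\]
so Lemma~\ref{lem:zero-one} applies to these events.
If \eqref{eqn:test} fails for some $x$ and $\varepsilon$, then almost surely $x\notin\Li\,F_p(\bar\mu_n)$.
Otherwise, apply the lemma for rational $\varepsilon$ and for $x$ in a countable dense subset of $F_p(\mu)$.
This shows that almost surely $F_p(\mu)\subseteq\Li\,F_p(\bar\mu_n)$.
Since $F_p(\mu)$ is compact and the one-sided law holds, Hausdorff convergence follows.
\end{proof}

The next two examples show that \eqref{eqn:test} cannot in general be replaced by a condition of the kind sought in \cite{EJ}.
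In both, $p=2$, $I=[\frac14,\frac34]$, $h=1/10$, and
\[
X:=\{(0,0),(1,0)\}\cup(K\times\{h\})\cup(K'\times\{-h\})\subseteq\R^2
\]
for compact sets $K'\subseteq K\subseteq I$, with the Euclidean metric.
Let $\mu_t:=(1-t)\delta_{(0,0)}+t\delta_{(1,0)}$, so that $F_2(\mu_t)$ is the set of points of $X$ nearest to $(t,0)$.
Samples from $\mu_t$ have $\bar\mu_n=\mu_{t_n}$, where $nt_n$ is binomial.

\begin{example}[null sets do not decide]\label{ex:corner}
Take $K=[\frac14,\frac12]$ and $K'=\{\frac12\}$, and write $x_\pm:=(\frac12,\pm h)$.
Then $F_2(\mu_t)=\{x_+,x_-\}$ for $t\in[\frac12,\frac23]$, while $F_2(\mu_t)=\{(t,h)\}$ for $t\in[\frac14,\frac12)$.

For $\mu=\mu_{3/5}$, almost surely $F_2(\bar\mu_n)=F_2(\mu)$ for all large $n$.
However, $x_+\not\sim_\mu x_-$, since the points $(s,h)$ with $s<\frac12$ have no twin near the isolated point $x_-$.
So the condition of \cite{EJ} is not necessary.

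For $\mu=\mu_{1/2}$, almost surely $t_n\in[\frac14,\frac12)$ infinitely often, and the two-sided SLLN fails.
The measures $\mu_{3/5}$ and $\mu_{1/2}$ have the same null sets and the same mean set.
Hence no condition that depends on $\mu$ only through these two pieces of data is necessary and sufficient.
\end{example}

\begin{example}[topology does not decide]\label{ex:thin}
Take $\mu=\mu_{1/2}$, $K=I$ and $K'=I\setminus O$, where $O\subseteq I\setminus\{\frac12\}$ is open.
Then $F_2(\mu)=\{(\frac12,\pm h)\}$, and the two-sided SLLN holds if and only if, almost surely, $t_n\in O$ only finitely often.
So the problem of whether a binomial proportion visits an arbitrary such open set infinitely often is a special case of \eqref{eqn:test}.

Let $O_j:=(\frac12+4^{-j},\frac12+2\cdot4^{-j})$ and $O:=\bigcup_{j\ge2}O_j$.
By the central limit theorem, $\P(t_{16^j}\in O_j)$ has a positive limit, so the SLLN fails.

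Now replace each $O_j$ by a non-empty open subinterval $O_j'$ containing no rational with denominator at most $64^j$.
If $t_n\in O_j'$, then $n>64^j$, and so $t_n-\frac12>n^{-1/3}$.
Almost surely this happens only finitely often, so the SLLN holds.

An increasing homeomorphism of $I$ fixing $\frac12$ carries each $O_j$ to $O_j'$.
It induces a homeomorphism between the two spaces which preserves $\mu$, the mean set, and the twin relation.
\end{example}

\subsection{Geometric Applications}

In the most familiar settings, the criterion of Theorem~\ref{thm:unrelaxed} does become geometric.

\begin{corollary}
Let $\mu\in\Pc_{p-1}(X)$.
\begin{enumerate}
\item[(a)] Suppose that $X$ is a complete connected Riemannian manifold and that $\supp(\mu)$ has non-empty interior. Then $d_H(F_p(\bar\mu_n),F_p(\mu))\to0$ almost surely if and only if $F_p(\mu)$ is a singleton.
\item[(b)] Suppose that $X$ is a round sphere. Then $d_H(F_p(\bar\mu_n),F_p(\mu))\to0$ almost surely if and only if $F_p(\mu)$ is a single orbit of the group of isometries that fix $\supp(\mu)$ pointwise.
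\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:unrelaxed}(c), it suffices to show that twins $x,x'$ coincide.
Let $y$ be an interior point of $\supp(\mu)$; we may assume that $y\ne x$.
On a minimizing geodesic from $y$ to $x$, choose $y'\in\supp(\mu)\setminus\{y\}$.
Then
\[
d(y,y')+d(y',x')=d(y,y')+d(y',x)=d(y,x)=d(y,x').
\]
So there is a minimizing geodesic from $y$ to $x'$ with the same initial segment and the same length, and therefore $x'=x$.

(b) Let $\Gamma$ be the group in question.
Both $F_p(\mu)$ and, almost surely, all of the sets $F_p(\bar\mu_n)$ are $\Gamma$-invariant.
If $x\ne x'$ are twins, then $\supp(\mu)$ lies in the hyperplane $(x-x')^\perp$, and the reflection in this hyperplane is an element of $\Gamma$ that exchanges $x$ and $x'$.
So necessity follows from Theorem~\ref{thm:unrelaxed}(c).

Conversely, suppose that $F_p(\mu)$ is one orbit.
By invariance, $d(x,F_p(\bar\mu_n))$ is the same for all $x\in F_p(\mu)$.
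This common value is at most $\rho(F_p(\bar\mu_n),F_p(\mu))$, which tends to zero almost surely.
\end{proof}

\end{document}
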